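\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

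\begin{document}

\title[Limits of the projected Ricci flow]{The limits of the projected
Ricci flow on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grama, Martins, Patr\~ao, Seco and Speran\c{c}a found the Gromov-Hausdorff
limits of the projected Ricci flow on flag manifolds with three isotropy
summands. We find these limits, in both time directions, on every compact
homogeneous space $G/K$, with no assumption on the isotropy representation.

In forward time, a solution shrinks a fiber $H/K$, whose rescaled metric
converges to an Einstein metric, and leaves an invariant Riemannian metric on
$G/H$, which can be arbitrary. In backward time, the projected flow collapses
to a point exactly when the solution is not ancient. An ancient solution has a
unique collapsing torus, is invariant under it, and has a unique blow-down,
which is transversally Einstein. All the limits described in the forward and
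ancient cases occur.
\end{abstract}

\maketitle

\section{Introduction}

On a homogeneous space, Hamilton's Ricci flow $g'=-2\Ric(g)$ is an ordinary
differential equation, and one may hope to say how each solution begins and
ends. For this purpose Grama, Martins, Patr\~ao, Seco and Speran\c{c}a
\cite{GMPSS} introduced the \emph{projected Ricci flow}. Its orbits are the
curves $g(t)/W(g(t))$, where $W$ is a linear function that is positive on the
nonzero positive semidefinite invariant forms, such as the sum of the
coefficients of the metric. They computed the phase portraits for flag
manifolds with three isotropy summands. In that setting every
Gromov-Hausdorff limit is an Einstein metric on the flag manifold, a point, or
a symmetric or Borel--de Siebenthal space with its normal metric. Spaces with
two summands had been studied by Buzano \cite{Bu}.

Less is known for general compact homogeneous spaces. In forward time, B\"ohm
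\cite{Bo} proved that a non-flat solution develops a Type I singularity whose
blow-ups subconverge to the product of an Einstein manifold and a flat factor.
When the isotropy summands are pairwise inequivalent, he identified the
Einstein factor with a fiber $H/K$. In backward time, B\"ohm, Lafuente and
Simon \cite{BLS} showed that a non-collapsed ancient solution emanates from a
unique Einstein metric. Collapsed ancient solutions are constructed in
\cite{LW,PS}. Krishnan, Pediconi and Sbiti \cite{KPS} asked whether such a
solution always has a unique collapsing torus and is invariant under it. They
proved the invariance for a class of diagonal solutions, assuming the
uniqueness. Krishnan and Pediconi \cite{KP} treat blow-downs along a suitable
sequence of times. For solutions that are not ancient, the three-dimensional
case is in \cite{CS}.

Here we treat all solutions on all compact homogeneous spaces. Let $G$ be a
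compact connected Lie group, $K$ a closed subgroup and $M=G/K$, with
$\g=\kk\oplus\m$ orthogonal for a bi-invariant metric. We assume that $M$ is
not a torus, since on a torus every solution is constant. Let $g(t)$,
$T_-<t<T_+$, be a maximal $G$-invariant solution. Then $T_+<\infty$ by
\cite{Bo}. Our main results are the following.

\begin{mainthm}[Section \ref{sec:forward}]\label{thm:forward}
There are a closed subgroup $H\supset K$, with $H/K$ connected and of positive
dimension, a $G$-invariant Riemannian metric $g_B$ on $G/H$, and an
$H$-invariant metric $g_E$ on $H/K$ with $\Ric(g_E)=\frac12g_E$, such that
\[
g(t)\to\pi^*g_B,\qquad \frac{g(t)|_{H/K}}{T_+-t}\to g_E
\qquad\text{as }t\to T_+,
\]
where $\pi:G/K\to G/H$ is the projection. Conversely, every such triple
$(H,g_B,g_E)$ arises from a solution.

If $H=G$, the projected flow converges to a multiple of $g_E$. Otherwise it
converges in the Gromov-Hausdorff sense to $G/H$ with the metric
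$g_B/W(\pi^*g_B)$.
\end{mainthm}

Let $\beta\ne0$ be an $\Ad(K)$-invariant positive semidefinite form on $\m$,
with kernel $\tor$. We call $\beta$ \emph{transversally Einstein} if $\tor$ is
an abelian subalgebra commuting with $\kk$, the form $\beta$ is
$\ad(\tor)$-invariant, and the metric that it induces on the locally
homogeneous space of the pair $(\g,\kk\oplus\tor)$ satisfies
$\Ric=\frac12\beta$. The group $\exp\tor$ need not be closed. If $\tor=0$,
then $\beta$ is an Einstein metric on $M$.

\begin{mainthm}[Section \ref{sec:backward}]\label{thm:backward}
In backward time one of the following holds.
\begin{enumerate}[(a)]
\item $T_->-\infty$. Then $W(g(t))\to\infty$ and the diameter of $g(t)$ stays
bounded as $t\to T_-$. Hence the projected flow collapses $M$ to a point.
\item $T_-=-\infty$. Then $g(t)/|t|$ converges, as $t\to-\infty$, to a
transversally Einstein form $\beta$, and every $g(t)$ is invariant under
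$\ad(\tor)$, where $\tor=\ker\beta$. The projected flow converges in the
Gromov-Hausdorff sense to $G/H$, where $H=K\cdot\overline{\exp\tor}\neq G$,
with the quotient metric of $\beta/W(\beta)$.
\end{enumerate}
Conversely, every transversally Einstein form arises from an ancient solution.
\end{mainthm}

Part (b) answers both questions of \cite{KPS} affirmatively. For flag
manifolds the two theorems take a simpler form.

\begin{maincor}[Section \ref{sec:flags}]\label{cor:flags}
Let $\F=G/K$ be a flag manifold with any number of isotropy summands. Up to
scale, the forward Gromov-Hausdorff limits of the projected Ricci flow are
exactly the invariant Einstein metrics on $\F$ and all the invariant metrics
on all the spaces $G/H$, with $H$ closed, connected and
$K\subsetneq H\subsetneq G$. The backward limit is an Einstein metric on $\F$
if the solution is ancient, and a point otherwise.
\end{maincor}

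With three summands these $G/H$ are isotropy irreducible, which explains the
normal metrics of \cite{GMPSS}. (Our time direction is that of
\cite[Sections 5 and 6]{GMPSS}; the summary in the introduction there
interchanges forward and backward.) In general the limit need not be Einstein.
In forward time this is clear from Corollary \ref{cor:flags}. In backward time
it happens already on $S^3\times S^3$, see Example \ref{ex}. That example also
shows that \cite[Theorem 5.1(i)]{KP}, as stated, can fail when $\exp\tor$ is
not closed. We do not classify the invariant Einstein metrics themselves. In
case (a) we determine the Gromov-Hausdorff limit, but do not claim that the
forms $g/W(g)$ converge.

The proofs use three tools: the heat equation for equivariant maps (Section
\ref{sec:prelim}), an algebraic estimate of the structure constants by the
Ricci tensor (Section \ref{sec:collapse}), and coordinates in which the flow
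extends analytically to collapsed metrics (Section \ref{sec:coords}).

\section{Preliminaries}\label{sec:prelim}

\subsection{The Ricci tensor of invariant metrics}

Let $Q$ be the fixed $\Ad(G)$-invariant inner product on $\g$, and let
$n=\dim M$. Norms, traces and orthogonal complements in $\g$ refer to $Q$
unless a metric is indicated. We write $A\lesssim B$ for $A\le CB$, and
$A\asymp B$ if also $B\lesssim A$. Along a solution, these relations are meant
near the end of the time interval under consideration, with constants
independent of $t$.

An invariant metric is an $\Ad(K)$-invariant inner product
$g=Q(P\cdot,\cdot)$ on $\m$, which we extend by zero on $\kk$. The operator
$P$ commutes with the Casimir operator of $\kk$ on $\m$. Choose a common
$Q$-orthonormal eigenbasis $e_1,\dots,e_n$, with eigenvalues
$x_1\le\dots\le x_n$ for $P$ and $\kappa_i\ge0$ for the Casimir operator. Thus
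$\kappa_i=0$ if and only if $[\kk,e_i]=0$. The numbers
$c_{ijk}=Q([e_i,e_j],e_k)$ are totally skew. Expanding the Killing form in
\cite[7.38]{Be} gives, for $X=\sum X_ie_i$,
\begin{equation}\label{eq:ric}
\Ric(X,X)=\sum_i\kappa_iX_i^2+\sum_{i,j}
\frac{Q([e_i,e_j],PX)^2-(x_i-x_j)^2Q([e_i,e_j],X)^2}{4x_ix_j}.
\end{equation}
By \cite[7.39]{Be}, the scalar curvature satisfies $S\lesssim1/x_1$. Put
$R_i=\Ric(e_i,e_i)$.

Along a solution we have $S'=2|\Ric|_g^2$. The $x_i$ are locally Lipschitz
and, since $P(t)$ is analytic, $x_i'=-2R_i$ outside a discrete set of times.
If $Z\in\m$ commutes with $\kk$, so does $P^{-1}Z$. Hence, by \eqref{eq:ric},
the function $f_Z=Q(P^{-1}Z,Z)$ satisfies
\begin{equation}\label{eq:fZ}
f_Z'=2\Ric(P^{-1}Z,P^{-1}Z)\le\frac12\sum_{i,j}Q([E_i,E_j],Z)^2,
\end{equation}
where $(E_i)$ is any $g$-orthonormal basis of $\m$.

Suppose that $x_{m+1}\ge2x_m$, and let $\Pi$ be the orthogonal projection of
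$\m$ onto the span of $e_1,\dots,e_m$. For $i\le m<k$ we have
$Q(\Pi'e_i,e_k)=2\Ric(e_i,e_k)/(x_k-x_i)$, so
\begin{equation}\label{eq:Pi}
|\Pi'|\lesssim|\Ric|_g\,(x_m/x_{m+1})^{1/2}.
\end{equation}
Suppose also that $x_1\asymp x_m$, that $x_{m+1}\asymp x_n$, and that $\Pi_0$
is a projection with $|\Pi-\Pi_0|^2\lesssim x_1/x_n$. Then
\begin{equation}\label{eq:block}
g(X,X)\asymp x_1|X|^2+x_n|X-\Pi X|^2\asymp x_1|X|^2+x_n|X-\Pi_0X|^2.
\end{equation}

\subsection{Curvature bounds and the heat equation}

We use three results of B\"ohm, Lafuente and Simon \cite[Theorem 1, Corollary
2 and the Gap Theorem]{BLS}. A homogeneous solution on $[t_1,t_2]$ satisfies
\begin{equation}\label{eq:BLS}
|\Rm|_{g(t_2)}\le C(n)\max\{(t_2-t_1)^{-1},\,S(t_2)-S(t_1)\}.
\end{equation}
One has $|\Rm|_g\asymp1/\tau$ as $t\to T_+$, with $\tau=T_+-t$, and also as
$t\to-\infty$ on a non-flat ancient solution, with $\tau=-t$. Finally,
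$|\Rm|_g\le C(n)|\Ric|_g$. Integrating $S'=2|\Ric|^2_g$, we get in both
situations
\begin{equation}\label{eq:typeI}
|\Ric|_g\asymp S\asymp1/\tau.
\end{equation}

Let $V$ be a finite-dimensional orthogonal representation of $G$. A $K$-fixed
vector $v$ defines the equivariant map $\tilde v:M\to V$, $pK\mapsto pv$. Its
energy density $|d\tilde v|_g^2=\sum_i|e_iv|^2/x_i$ is constant on $M$. The
Laplacian of $\tilde v$ is again equivariant, so the heat equation along
$g(t)$ is a linear equation $v'=\Delta_gv$ on $V^K$. Moreover
$\langle\Delta_gv,v\rangle=-|d\tilde v|^2_g$.

\begin{lemma}\label{lem:heat}
If $v'=\Delta_gv$, then $|v|$ and $|d\tilde v|_g$ are nonincreasing, and
\[
|v(t_2)-v(t_1)|^2\le\tfrac n2(t_2-t_1)\,|d\tilde v(t_1)|^2_{g(t_1)}
\qquad(t_1<t_2).
\]
Moreover, $g(t)$ converges to a positive semidefinite form as $t\to T_+$.
\end{lemma}

\begin{proof}
Bochner's formula along the Ricci flow gives
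$(|d\tilde v|_g^2)'=-2|\nabla^2\tilde v|_g^2\le-\frac2n|v'|^2$. The first
assertions follow by the Cauchy--Schwarz inequality.

For a Killing field $X$ we have $(\partial_t-\Delta)|X|_g^2=-2|\nabla X|_g^2$.
In the space $V$ of symmetric forms on $\g$ this reads $g'=\Delta_gg-2N$,
where $N(X,X)=|\nabla X|_g^2\geq0$ is evaluated at the base point. The trace
is $G$-invariant, so $(\tr g)'=-2\tr N$ and $N$ is integrable up to $T_+$.
Duhamel's formula gives
\[
g(t)=\mathcal U(t,t_0)g(t_0)-2\int_{t_0}^t\mathcal U(t,u)N(u)\,du .
\]
By the first part, the propagators $\mathcal U(t,u)$ are contractions and
converge as $t\to T_+$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Three lemmas on differential equations}

The first lemma is a simple case of the Sacker--Sell criterion for exponential
dichotomies. Consider a smooth vector field in variables $(z,w)$ that is
tangent to $\{w=0\}$. Near this set $w'=L(z,w)w$, with $L$ smooth. Along an
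orbit in $\{w=0\}$ we call $\dot w'=L(z,0)\dot w$ the \emph{normal equation}.

\begin{lemma}\label{lem:normal}
Let $(z(s),w(s))$ be a relatively compact half-orbit along which $w\to0$.
\begin{enumerate}[(i)]
\item Let $s\to+\infty$. If, along each orbit in the limit set, the normal
equation has no nonzero solution bounded on $\R$, then $w=O(e^{-\delta s})$
for some $\delta>0$.
\item Let $s\to-\infty$. If, along each orbit in the limit set, it has no
nonzero solution bounded on $(-\infty,0]$, then $w\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w$ never vanishes. In (i), put
$\mu(s)=\sup_{u\ge s}|w(u)|$. It suffices to find $\ell$ with
$\mu(s+\ell)\le\mu(s)/2$ for all $s$. If there is none, there are $s_\nu$ and
$u_\nu\ge s_\nu+\nu$ with $|w(u_\nu)|>\mu(s_\nu)/2$. Then
$w(u_\nu+\cdot)/|w(u_\nu)|$ is bounded by $2$ on $[-\nu,\infty)$ and
subconverges to a solution of the excluded kind. In (ii), take the same limit
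along times $u_\nu\to-\infty$ with $|w(u_\nu)|=\max_{u\le u_\nu}|w(u)|$.
\end{proof}

The second is {\L}ojasiewicz's argument with a decaying error, as in
\cite{HT}. Related arguments for ancient solutions appear in \cite{BLS,KPS}.

\begin{lemma}\label{lem:loj}
Let $a(s)$, $s\ge0$, be a relatively compact curve of invariant metrics on the
locally homogeneous space of a pair of subalgebras of $\g$. Suppose that
$\pm a'=a-2\Ric(a)+O(e^{-\delta s})$ with $\delta>0$. Then $a(s)$ converges to
a metric $a_\infty$ with $\Ric(a_\infty)=\frac12a_\infty$.
\end{lemma}

\begin{proof}
By unimodularity, $dS(\dot a)=-\langle\Ric(a),\dot a\rangle_a$. So
$a'=-\nabla f+O(\sigma)$, where $f=\mp(2S+\log\det a)$ and
$\sigma=e^{-\delta s}$. For large $\Lambda$, the analytic function
$\tilde f(a,\sigma)=f(a)+\Lambda\sigma^2$ satisfies
$\tilde f'\le-\frac12(|\nabla f|^2+\sigma^2)$. Both $|\nabla\tilde f|$ and the
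speed of $(a,\sigma)$ are $\lesssim|\nabla f|+\sigma$. Near the compact limit
set we have the {\L}ojasiewicz inequality
$|\tilde f-\tilde f_\infty|^{1-\theta}\lesssim|\nabla\tilde f|$, for some
$\theta\in(0,1)$. Hence the speed is
$\lesssim-((\tilde f-\tilde f_\infty)^\theta)'$, and the curve has finite
length. Its limit is a critical point, because $|\nabla f|^2$ is integrable.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $p$ be a zero of a smooth vector field. Let $\e$ be a function with
$\e(p)=0$, $d\e_p\ne0$ and $\e'=-\lambda\e$ along orbits, where $\lambda$ is
smooth and $\lambda(p)>0$. Then some orbit in $\{\e>0\}$ converges to $p$.
\end{lemma}

\begin{proof}
The form $d\e_p$ is an eigencovector of the linearization with negative
eigenvalue. It vanishes on the center and unstable subspaces, hence not on the
stable one. So the strong stable manifold of $p$ meets $\{\e>0\}$.
\end{proof}

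\section{Collapsing estimates}\label{sec:collapse}

This section concerns arbitrary invariant metrics. For $i<j<k$ put
\[
\omega_{ijk}=c_{ijk}^2\,\frac{(x_k-x_j)^2+x_ix_j}{x_ix_jx_k}.
\]

\begin{proposition}\label{prop:key}
Every invariant metric satisfies
\begin{gather}
\sum_i\kappa_i+\frac16\sum_{i<j<k}x_k\,\omega_{ijk}\le\tr\Ric,\label{eq:key1}\\
\sum_i\frac{\kappa_i}{x_i}+\sum_{i<j<k}\omega_{ijk}\le C(n)|\Ric|_g.
\label{eq:key2}
\end{gather}
In particular, for $i<j<k$,
\begin{equation}\label{eq:c}
c_{ijk}^2\lesssim|\Ric|_g\,x_j,\qquad\text{and}\qquad
c_{ijk}^2\lesssim|\Ric|_g\,\frac{x_ix_j}{x_k}\quad\text{if }x_k\ge2x_j.
\end{equation}
\end{proposition}

\begin{proof}
For a triple $i<j<k$ write $(z,y,x)=(x_i,x_j,x_k)$, and put
$B=x^2-(y-z)^2$, $D=(x-y)^2+yz$ and $\xi=y+z-x$. For any weights $\psi_i$,
formula \eqref{eq:ric} gives
\begin{equation}\label{eq:weights}
\sum_i\psi_i\frac{R_i}{x_i}=\sum_i\psi_i\frac{\kappa_i}{x_i}
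+\frac12\sum_{i<j<k}c_{ijk}^2\frac{\Psi}{xyz},
\end{equation}
where
\[
\Psi=\psi_kB+\xi\big(\psi_j(x+y-z)+\psi_i(x-y+z)\big).
\]
We claim that $\Psi\ge\psi_kD/3$ whenever $0<\psi_i\le\psi_j$ and
$\psi_k\ge\psi_j\min(x/y,3)$. If $\xi\ge0$, this follows from $B\ge D$. If
$\xi<0$, then
\[
\Psi\ge\psi_kB+2x\psi_j\xi\ge\psi_k\big(B+2\xi\max(y,x/3)\big).
\]
Now $B+2\xi y=(x-y)^2+4yz-z^2\ge D$, while for $x\ge3y$
\[
B+\tfrac23\xi x=\tfrac13x^2+(\tfrac23xy-y^2)+(2yz-z^2)+\tfrac23xz
\ge\tfrac13D.
\]
This proves the claim. The weights $\psi_i=x_i$ give \eqref{eq:key1}. The
weights $\psi_1=1$, $\psi_{i+1}=\psi_i\min(x_{i+1}/x_i,3)$ lie in $[1,3^n]$
and give \eqref{eq:key2}. Finally, \eqref{eq:c} holds because
$D\ge\frac23xz$, and $D\ge\frac14x^2$ when $x\ge2y$.
\end{proof}

Next we show that the directions that are much shorter than the curvature
scale almost commute. The following lemma is of the same kind as
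\cite[Lemma 6.2]{GRF}, which is used there to exclude collapse at a finite
singular time.

\begin{lemma}\label{lem:comm}
For each $\delta>0$ there is $C_\delta$ such that, for $X,Y,Z\in\g$ with
$|Z|=1$,
\[
|Q([X,Y],Z)|\le\delta|[X,Y]|+C_\delta|[X,Z]|\,|[Y,Z]|.
\]
\end{lemma}

\begin{proof}
By conjugation and compactness, it suffices to consider $Z$ in a maximal
abelian subalgebra and close to a given unit vector $Z_0$ of that subalgebra.
Let $\mathfrak c$ be the centralizer of $Z_0$. Then $\ad Z$ preserves
$\mathfrak c$ and $\mathfrak c^\perp$, and is uniformly invertible on
$\mathfrak c^\perp$. The number $Q([X,Y],Z_0)=Q([Z_0,X],Y)$ depends only on
the $\mathfrak c^\perp$-components of $X$ and $Y$. It is therefore
$O(|[X,Z]|\,|[Y,Z]|)$. The remainder is at most $|Z-Z_0|\,|[X,Y]|$.
\end{proof}

\begin{lemma}\label{lem:small}
Given $\Lambda\ge1$, there are $\eta,C>0$ with the following property. Suppose
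that $|\Ric|_g\le\Lambda/\tau$, that $x_r\le\eta\tau$, and that either $r=n$
or $x_{r+1}\ge\tau/\Lambda$. Then, for $i,j\le r$,
\[
[\kk,e_i]=0,\qquad|[e_i,e_j]|^2\le Cx_ix_j/\tau^2,\qquad R_i\le Cx_i^2/\tau^2.
\]
\end{lemma}

\begin{proof}
Rescale so that $\tau=1$. For $i\le r$ we have $\kappa_i\lesssim\eta$ by
\eqref{eq:key2}. The Casimir operator is fixed, so $\kappa_i=0$ when $\eta$ is
small. Hence $[\kk,e_i]=0$ and $[e_i,\m]\subset\m$.

For $i,j\le r$ put $b_{ij}=|[e_i,e_j]|$ and $b_i=\max_{j\le r}b_{ij}$. By
\eqref{eq:c} we have $b_i\lesssim\sqrt\eta$, and
$|c_{ijk}|\lesssim\sqrt{x_ix_j}$ for $k>r$. For $k\le r$ apply Lemma
\ref{lem:comm} with $\delta=1/(2n)$. Since $b_{ij}\le\sum_k|c_{ijk}|$, we
obtain
\[
b_{ij}\lesssim\sqrt{x_ix_j}+b_ib_j.
\]
Taking the maximum over $j$ gives $b_i\lesssim\sqrt{x_i}$ when $\eta$ is
small. Therefore $b_{ij}\lesssim\sqrt{x_ix_j}$.

It follows that $c_{ijk}^2\lesssim x_jx_k$ for $i\le r$ and all $j,k$. Indeed,
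use $|c_{ijk}|\le b_{jk}$ if $j,k\le r$, use $|c_{ijk}|\le b_j$ if $j\le r<k$,
and use $|c_{ijk}|\lesssim1$ if $j,k>r$. Now \eqref{eq:ric} gives
$R_i\lesssim x_i^2$.
\end{proof}

To identify Gromov-Hausdorff limits we use a variant of the collapsing results
of \cite{Bu,GMPSS}. For a closed subgroup $H\supset K$, the \emph{quotient} of
$g$ on $\g/\h$ is the form $Y\mapsto\min_{X\in\h}g(X+Y,X+Y)$.

\begin{lemma}\label{lem:GH}
Let $g_\nu$ be invariant metrics whose quotients converge to an
$\Ad(H)$-invariant inner product $g_B$ on $\g/\h$. If the $g_\nu$-diameter of
$H/K$ tends to zero, then $(G/K,g_\nu)\to(G/H,g_B)$ in the Gromov-Hausdorff
sense.
\end{lemma}

\begin{proof}
On the $g_\nu$-orthogonal complements of the fibers, $d\pi$ changes lengths by
a factor $1+o(1)$, uniformly by $G$-invariance. So $\pi$ is
$(1+o(1))$-Lipschitz, and a curve in $G/H$ lifts to a curve at most $1+o(1)$
times as long. As the fibers shrink, the distortion of $\pi$ tends to zero.
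\end{proof}

\section{The Ricci flow near a collapsed metric}\label{sec:coords}

Let $\h=\kk\oplus\p$, with $\p\subset\m$, be an $\Ad(K)$-invariant subalgebra,
and let $\n=\h^\perp$. For $\e\neq0$ put
\[
\phi_\e(X+Y)=X+\e Y\quad(X\in\h,\ Y\in\n),\qquad
[\cdot,\cdot]_\e=\phi_\e^{-1}[\phi_\e\cdot,\phi_\e\cdot].
\]
This bracket is polynomial in $\e$. At $\e=0$ it is the bracket of the
contraction $\h\ltimes\n$, in which $\n$ is abelian. Let $\Ric_\e(\hat g)$ be
the Ricci tensor of an invariant inner product $\hat g$ on $\m$ with respect
to $[\cdot,\cdot]_\e$. It is analytic in $(\e,\hat g)$, also at $\e=0$. For
$\e\ne0$ and $\lambda>0$ we have
$\Ric_\e(\lambda\phi_\e^*g)=\phi_\e^*\Ric(g)$.

Write $\hat g$ uniquely as
\begin{equation}\label{eq:coords}
|X+Y|^2_{\hat g}=|X|_a^2+|Y+\alpha X|_b^2\qquad(X\in\p,\ Y\in\n),
\end{equation}
where $a$, $b$ are $\Ad(K)$-invariant inner products on $\p$, $\n$, and
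$\alpha:\p\to\n$ is $K$-equivariant. Denote by $\mathcal R_\e$ the vector
field $-2\Ric_\e$ in the coordinates $(a,\alpha,b)$.

At $\e=0$ the space is locally $H/K\times\n$, where $H$ has Lie algebra $\h$,
and the metric is invariant under the translations of $\n$. On the base $H/K$
we regard $a$ as an invariant metric, $\alpha$ as an equivariant $\n$-valued
$1$-form, and $b$ as an equivariant function with values in the inner products
on $\n$. The determinant of $b$ is constant. Put $F=d\alpha$. The Ricci flow
of such metrics is computed in \cite[Section 4]{Lo}. In an $a$-orthonormal
frame, $\mathcal R_0$ is given by
\begin{equation}\label{eq:lott}
\begin{aligned}
a_{ij}'&=-2\Ric(a)_{ij}+\tfrac12\tr(b^{-1}\nabla_ib\;b^{-1}\nabla_jb)
+\textstyle\sum_kb(F_{ik},F_{jk}),\\
\alpha'&=-b^{-1}d^*(bF),\\
b'&=\Delta b-\textstyle\sum_i\nabla_ib\;b^{-1}\nabla_ib
-\tfrac12\sum_{i,j}bF_{ij}\otimes bF_{ij}.
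\end{aligned}
\end{equation}
Note that $\nabla b=0$ means that $b$ is $\ad(\h)$-invariant. At a point with
$\nabla b=0$ and $F=0$, the last two equations linearize to
\begin{equation}\label{eq:lin}
\dot\alpha'=-d^*d\dot\alpha,\qquad\dot b'=\Delta\dot b.
\end{equation}
Let $b^\perp$ be the component of $b$ orthogonal to the $\ad(\h)$-invariant
forms. On such components $\Delta$ is negative definite, uniformly for $a$ in
a compact set.

\section{Forward limits}\label{sec:forward}

In this section $\tau=T_+-t$ and $t\to T_+$.

\subsection{The collapsing subgroup}

\begin{lemma}\label{lem:x1}
We have $x_1\asymp\tau$.
\end{lemma}

\begin{proof}
The upper bound follows from $1/\tau\asymp S\lesssim1/x_1$. If the lower bound
fails, let $r$ be the largest index with $\liminf x_r/\tau=0$. Whenever
$x_r/\tau$ is small, Lemma \ref{lem:small} applies and gives
$(\log(x_r/\tau))'\ge(1-2Cx_r/\tau)/\tau>0$. So $x_r/\tau$ is bounded away
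from zero, a contradiction.
\end{proof}

Let $m\ge1$ be the largest index with $x_m\lesssim\tau$. If $m=n$, then
$a=g/\tau$ stays in a compact set and satisfies $a'=a-2\Ric(a)$ in the time
$s=-\log\tau$. Lemma \ref{lem:loj} then gives the convergence in Theorem
\ref{thm:forward}, with $H=G$.

Suppose now that $m<n$. Choose $t_\nu\to T_+$ along which
$x_{m+1}/\tau\to\infty$ and the span of $e_1,\dots,e_m$ converges to a
subspace $\p$. Write $\tau_\nu=T_+-t_\nu$. By \eqref{eq:c}, $c_{ijk}\to0$ at
these times for $i,j\le m<k$. So $\h=\kk\oplus\p$ is an $\Ad(K)$-invariant
subalgebra.

\begin{lemma}\label{lem:perfect}
We have $\h=\kk+[\h,\h]$.
\end{lemma}

\begin{proof}
Otherwise there is a unit vector $Z\in\p$ that is central in $\h$. Fix
$\theta\in(0,1)$ and let $I_\nu=[t_\nu,T_+-\theta\tau_\nu]$. By
\eqref{eq:typeI}, the metrics $g(t)$, $t\in I_\nu$, are uniformly equivalent
to $g(t_\nu)$. Hence $x_{m+1}/\tau_\nu\to\infty$ uniformly on $I_\nu$. Also,
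for $i\le m$, the vector $e_i(t)$ has $g(t_\nu)$-length $O(\sqrt{\tau_\nu})$,
so its distance to $\p$ tends to zero uniformly on $I_\nu$.

Now apply \eqref{eq:fZ} with $E_i=e_i/\sqrt{x_i}$. Each term is
$o(\tau_\nu^{-2})$ on $I_\nu$. For $i,j\le m$ this is because $Z$ is central
in $\h$, and for the other terms because $x_{m+1}/\tau_\nu\to\infty$. With
constants $c,C>0$ independent of $\theta$, we obtain
\[
c/\theta-o(1)\le\tau_\nu f_Z(T_+-\theta\tau_\nu)
\le\tau_\nu f_Z(t_\nu)+o(1)\le C+o(1).
\]
This is impossible for small $\theta$.
\end{proof}

The connected subgroup with Lie algebra $[\h,\h]$ is semisimple, hence
compact, and it is normalized by $K$. Its product with $K$ is a closed
subgroup $H$ with Lie algebra $\h$. The space $H/K$ is connected, and it has
finite fundamental group because a compact semisimple group acts transitively
on it. Let $\n=\h^\perp$.

\begin{proposition}\label{prop:base}
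The limit of $g(t)$ is $\pi^*g_B$ for a $G$-invariant Riemannian metric $g_B$
on $G/H$. Moreover,
\begin{equation}\label{eq:fblock}
|X+Y|^2_g\asymp\tau|X|^2+|Y|^2\qquad(X\in\p,\ Y\in\n).
\end{equation}
\end{proposition}

\begin{proof}
Choose a vector $v$, in an orthogonal representation of $G$, whose isotropy
group is exactly $H$ \cite[Theorem 0.5.2]{Br}. At the times $t_\nu$ we have
$e_iv\to0$ for $i\le m$, so $|d\tilde v|^2_{g(t_\nu)}=o(1/\tau_\nu)$. Let
$v(t)$ solve the heat equation with $v(t_\nu)=v$. By Lemma \ref{lem:heat}, it
stays within $o(1)$ of $v$ on all of $[t_\nu,T_+)$. Fix a large $\nu$. Then,
for $Y\in\n$ and $t\ge t_\nu$,
\[
|Y|\lesssim|Yv(t)|\le|d\tilde v|_{g(t_\nu)}\,|Y|_{g(t)}.
\]
So the limit form $g(T_+)$ of Lemma \ref{lem:heat} is positive definite on
$\n$. As $x_m\to0$, its kernel in $\m$ is $\p$, and
$x_{m+1}\asymp x_n\asymp1$.

By \eqref{eq:key1},
\[
\frac1\tau\sum_{i\le m<j<k}c_{ijk}^2(x_k-x_j)^2\lesssim\tr\Ric
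=-\tfrac12(\tr g)',
\]
and the right side is integrable. So the sum tends to zero along some sequence
of times. In the limit, this says that $\ad(\p)$ commutes with $P(T_+)$ on
$\n$. Hence $g(T_+)$ is $\Ad(H)$-invariant.

Finally, \eqref{eq:Pi} gives $|\Pi'|\lesssim\tau^{-1/2}$. Thus
$|\Pi(t)-\Pi(T_+)|\lesssim\sqrt\tau$, and \eqref{eq:fblock} follows from
\eqref{eq:block}.
\end{proof}

\subsection{The Einstein fiber}

Put $\e=\sqrt\tau$, $s=-\log\tau$ and $\hat g=\tau^{-1}\phi_\e^*g$. In the
coordinates \eqref{eq:coords},
\begin{equation}\label{eq:fmetric}
|X+Y|_g^2=\e^2|X|_a^2+|Y+\e\alpha X|_b^2,
\end{equation}
and the Ricci flow becomes the analytic autonomous system
\begin{equation}\label{eq:fsystem}
\frac{d\e}{ds}=-\frac\e2,\qquad
\frac d{ds}(a,\alpha,b)=\mathcal R_\e(a,\alpha,b)+\Big(a,\frac\alpha2,0\Big).
\end{equation}
By Proposition \ref{prop:base}, our half-orbit is relatively compact and
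$b\to g_B$.

\begin{proposition}\label{prop:fiber}
We have $\alpha\to0$ and $a\to g_E$, where $\Ric(g_E)=\frac12g_E$.
\end{proposition}

\begin{proof}
An orbit in the limit set is bounded for all $s\in\R$, and it has $\e=0$ and
$b\equiv g_B$. The last equation of \eqref{eq:lott} forces $F=0$. Then
$\alpha'=\alpha/2$, so $\alpha=0$. Hence $w=(\e,\alpha,b^\perp)\to0$ along our
half-orbit. The set $\{w=0\}$ is invariant, and on it $a'=a-2\Ric(a)$.

Let $(\dot\e,\dot\alpha,\dot b^\perp)$ be a solution of the normal equation
along an orbit in the limit set, and suppose that it is bounded on $\R$. From
$\dot\e'=-\dot\e/2$ we get $\dot\e=0$. Then \eqref{eq:lin} gives
$\dot b^\perp=0$ and $\dot\alpha'=\dot\alpha/2-d^*d\dot\alpha$. Given $s_0$,
let $\zeta$ be the equivariant $1$-form with
\[
\zeta'=\zeta/2-(d^*d+dd^*)\zeta,\qquad\zeta(s_0)=\dot\alpha(s_0).
\]
Both $d\zeta$ and $d\dot\alpha$ solve $F'=F/2-dd^*F$, so they coincide.
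Measure $\zeta$ with $a$ on the base and with $Q$ on $\n$. Its norm is then
constant on $H/K$, and Bochner's formula together with $a'=a-2\Ric(a)$ gives
\[
(|\zeta|^2)'=-2|\nabla\zeta|^2\le-2c|\zeta|^2 .
\]
Here $c>0$, because $H/K$ has no nonzero parallel $1$-form and $a$ stays in a
compact set. Thus $|d\dot\alpha(s)|\lesssim e^{-c(s-s_0)}$ for $s\geq s_0$.
Letting $s_0\to-\infty$ gives $d\dot\alpha=0$. Then
$\dot\alpha'=\dot\alpha/2$, so $\dot\alpha=0$.

By Lemma \ref{lem:normal}(i), $w=O(e^{-\delta s})$. Therefore
$a'=a-2\Ric(a)+O(e^{-\delta s})$, and Lemma \ref{lem:loj} applies.
\end{proof}

\subsection{Gromov-Hausdorff convergence}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
The convergence for $m=n$ was proved above, so let $m<n$. By
\eqref{eq:fmetric}, $g|_\p/\tau=a+\alpha^*b\to g_E$. In particular the fibers
have diameter $O(\sqrt\tau)$. The quotient of $g$ on $\g/\h$ is
$Y\mapsto\min_{X\in\p}(|X|_a^2+|Y+\alpha X|_b^2)$, which tends to $g_B$
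because $\alpha\to0$. By Lemma \ref{lem:GH}, $(M,g(t))\to(G/H,g_B)$. The claim
about the projected flow follows, since $W(g(t))\to W(\pi^*g_B)>0$.

Conversely, given a triple $(H,g_B,g_E)$, the point
$(\e,a,\alpha,b)=(0,g_E,0,g_B)$ is a zero of \eqref{eq:fsystem}. By Lemma
\ref{lem:stable}, it is the limit of an orbit with $\e>0$. With $t=-\e^2$,
formula \eqref{eq:fmetric} defines the required solution.
\end{proof}

\begin{remark}
The flow can be restarted from $(G/H,g_B)$. This continues every compact
homogeneous Ricci flow canonically through its singular times, continuously in
the Gromov-Hausdorff sense. After at most $n$ singularities it reaches a flat
torus or a point.
\end{remark}

\section{Backward limits}\label{sec:backward}

\subsection{Solutions that are not ancient}

\begin{proof}[Proof of Theorem \ref{thm:backward}(a)]
Let $T_-=0$. From $S'\ge2S^2/n$ we get $S(t)\ge-n/(2t)$. Hence
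\eqref{eq:BLS}, applied on $[t/2,t]$, gives $|\Rm|_g\lesssim1/t$. When
$\Ric\le\Lambda g$, distances decrease at a rate of at most
$C(n)\sqrt\Lambda$ (\cite[Theorem 17.2]{Ha}, \cite[Lemma 8.3(b)]{Pe}). Since
$t^{-1/2}$ is integrable, the diameter stays bounded as $t\to0$.

We have $W\asymp\tr g$, and $\tr g$ is nonincreasing by \eqref{eq:key1}.
Suppose that it is bounded, so that $\tr\Ric$ is integrable near $0$. The
solution is maximal, so it leaves every compact set and $\liminf x_1=0$. Let
$r$ be the largest index with $\liminf x_r=0$. Choose $c>0$ such that
$x_k\ge c$ for all $k>r$, and put $\sigma=x_1+\dots+x_r$. Then
$\liminf\sigma=0$.

Apply \eqref{eq:weights} with $\psi_i=x_i$ for $i\le r$ and $\psi_i=0$ for
$i>r$, at a time when $\sigma\le c/2$. The triples with $k\le r$ or $i>r$ have
$\Psi\ge0$. If $i\le r<j$, then $-\Psi\le z(x-y)^2$. If $j\le r<k$, then
$x\ge2y$ and $-\Psi\le2xy(x-y)\le4y(x-y)^2$. In all cases
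$-\Psi\le4\sigma D$. So, by \eqref{eq:key1},
\[
(\log\sigma)'\le4\sum_{i<j<k,\ k>r}\omega_{ijk}\le\frac{24}c\tr\Ric
\qquad\text{whenever }\sigma\le c/2.
\]
Therefore $\sigma$ is bounded away from zero as $t\to0$, a contradiction.
\end{proof}

\subsection{The collapsing torus}

From now on $T_-=-\infty$, $\tau=-t$ and $t\to-\infty$. In this subsection and
the next we pass to a finite cover and assume that $K$ is connected. The
limits obtained remain invariant under the original isotropy group, because
every $g(t)$ is.

\begin{lemma}\label{lem:scales}
There is $r$, with $0\le r<n$, such that $x_i\asymp1$ for $i\le r$ and
$x_k\asymp\tau$ for $k>r$. The span of $e_1,\dots,e_r$ converges to an abelian
subalgebra $\tor$ commuting with $\kk$. With $\h=\kk\oplus\tor$ and
$\n=\h^\perp$,
\begin{equation}\label{eq:bblock}
|Z+Y|_g^2\asymp|Z|^2+\tau|Y|^2\qquad(Z\in\tor,\ Y\in\n).
\end{equation}
\end{lemma}

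\begin{proof}
Let $r$ be the largest index with $\liminf x_r/\tau=0$, and let $r=0$ if there
is none. Then $x_k\gtrsim\tau$ for $k>r$. We have $r<n$, since otherwise Lemma
\ref{lem:small} would make $\m$ central and $M$ a torus.

If $r\geq1$, the same lemma gives $(1/x_r)'\le2C/\tau^2$ whenever
$x_r\le\eta\tau$. Choose a very negative $t_0$ with
$1/x_r(t_0)\ge(2C+2/\eta)/|t_0|$. Going backward from $t_0$, we have
$1/x_r\ge2/(\eta|t_0|)$ as long as $x_r\le\eta\tau$. So this condition
persists, and $x_r\lesssim1$.

For the opposite bounds we use a monotone quantity in the spirit of the
functional of \cite{KPS}, but one that needs no symmetry:
\[
\Phi=S^{\,n-r}\,\frac{x_{r+1}\cdots x_n}{x_1\cdots x_r}.
\]
Put $\rho=\sum_{i\le r}R_i/x_i$. By the Cauchy--Schwarz inequality,
$(n-r)|\Ric|_g^2\ge(S-\rho)^2$. Hence
\[
(\log\Phi)'=\frac{2(n-r)|\Ric|_g^2}S-2(S-\rho)+2\rho\ge\frac{2\rho^2}S\ge0.
\]
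Thus $\prod_{k>r}(Sx_k)\lesssim\prod_{i\le r}x_i$ in the past. Each factor on
the left is $\gtrsim1$ and each factor on the right is $\lesssim1$. So all of
them are $\asymp1$.

For $r\geq1$, \eqref{eq:Pi} now gives $|\Pi'|\lesssim\tau^{-3/2}$. Therefore
$\Pi$ converges, with error $O(\tau^{-1/2})$. The remaining claims follow from
Lemma \ref{lem:small} and \eqref{eq:block}.
\end{proof}

\begin{proposition}\label{prop:sym}
Every $g(t)$ is $\ad(\tor)$-invariant.
\end{proposition}

\begin{proof}
We use Section \ref{sec:coords} with $\p=\tor$, $\e=\tau^{-1/2}$ and
$\hat g=\phi_\e^*g$. In the original time $t$, the Ricci flow becomes
\begin{equation}\label{eq:bsystem}
\e'=\frac{\e^3}2,\qquad
(a,\alpha,b)'=\mathcal R_\e(a,\alpha,b)+\e^2\Big(0,-\frac\alpha2,b\Big).
\end{equation}
Our half-orbit is relatively compact by \eqref{eq:bblock}. Its limit points
have $\e=0$ and $\Ric_0=0$, since
$|\Ric_\e(\hat g)|_{\hat g}=|\Ric|_g\to0$. The base in \eqref{eq:lott} is now
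the flat space $\tor$. By the first equation there, the zero set of
$\mathcal R_0$ is
\[
\mathcal Z=\{b^\perp=0,\ d\alpha=0\},\qquad\text{where}\quad
d\alpha(Z,Z')=[Z,\alpha Z']-[Z',\alpha Z].
\]
These conditions are linear in $(a,\alpha,b)$.

We first extend $\{0\}\times\mathcal Z$ to an invariant manifold. Let
$\uu=[\tor,\n^K]$. For $U\in\uu$ and an $\ad(\h)$-invariant inner product
$\gamma$ on $\m$, put
\[
\Theta_\e(U,\gamma)=\exp(\ad_\e U)^*\gamma,
\]
where $\ad_\e$ refers to $[\cdot,\cdot]_\e$. In coordinates,
$\gamma=(a,\alpha_0,b)$ with $b^\perp=0$ and $[\tor,\alpha_0(\tor)]=0$, and
$\Theta_0(U,\gamma)=(a,\alpha_0+[U,\cdot],b)$. Some $Z_0\in\tor$ acts
invertibly on $\uu$. The equation $[Z_0,\alpha Z]=[Z,\alpha Z_0]$ then shows
that every closed $\alpha$ can be written uniquely as $\alpha_0+[U,\cdot]$. So
$\Theta_0$ is a diffeomorphism onto $\mathcal Z$.

Restrict $(U,\gamma)$ to a relatively compact open set whose image contains
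the limit set. For small $|\e|$, the points $(\e,\Theta_\e(U,\gamma))$ form a
submanifold $\mathcal N$. Near the limit set, $\mathcal N$ is a graph
$(b^\perp,d\alpha)=\chi(\e,z)$ with $\chi(0,\cdot)=0$, where $z$ is a linear
projection of $(a,\alpha,b)$ to the span of $\mathcal Z$. For $\e\ne0$, the
points of $\mathcal N$ correspond to the metrics
\begin{equation}\label{eq:conj}
g=\Ad(\exp\e U)^*g_0,\qquad g_0\ \text{ $\ad(\tor)$-invariant}.
\end{equation}
The Ricci flow preserves this form, with $\e U$ constant. So the field
\eqref{eq:bsystem} is tangent to $\mathcal N$ for $\e\neq0$, and by continuity
also for $\e=0$.

Now take $w=(b^\perp,d\alpha)-\chi(\e,z)$, which tends to zero along our
half-orbit. By \eqref{eq:lin}, the normal equation at a point of
$\{0\}\times\mathcal Z$ is
\[
(\dot b^\perp)'=\Delta\dot b^\perp,\qquad\dot F'=-dd^*\dot F=\Delta\dot F,
\]
where we used that $\dot F=d\dot\alpha$ is closed and that the base is flat.
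Since $\dot F$ takes values in $\uu$, neither unknown has a $\tor$-fixed
component. So $\Delta$ is negative definite on both, and no nonzero solution
is bounded in the past. By Lemma \ref{lem:normal}(ii), our half-orbit lies in
$\mathcal N$ for all very negative $t$.

By \eqref{eq:conj}, $g(t)$ is then invariant under
$\Ad(\exp(-\e U))\tor$, where $\e U=\e(t)U(t)\to0$. By uniqueness for ordinary
differential equations, a symmetry at one time is a symmetry at all times.
Letting $t\to-\infty$ proves the proposition.
\end{proof}

\subsection{The Einstein base}

By Proposition \ref{prop:sym}, $g(t)$ is locally a Riemannian submersion over
the space of the pair $(\g,\h)$. Write
\begin{equation}\label{eq:KK}
|Z+Y|^2_g=|Z+AY|_h^2+|Y|^2_{\check g}\qquad(Z\in\tor,\ Y\in\n),
\end{equation}
where $A:\n\to\tor$ is equivariant, so that $A[\h,\n]=0$. The curvature of the
connection is $F=F_0+dA$, where $F_0(Y,Y')=-[Y,Y']_\tor$ and
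$dA(Y,Y')=-A[Y,Y']_\n$. Equations \eqref{eq:lott} apply with base metric
$\check g$ and constant fiber metric $h$. In a $\check g$-orthonormal basis
$(Y_k)$ they read
\begin{equation}\label{eq:KKflow}
\begin{gathered}
(h^{-1})'=\tfrac12\textstyle\sum_{k,l}F_{kl}\otimes F_{kl},\qquad A'=-d^*F,\\
\check g'=-2\Ric(\check g)+\textstyle\sum_kh(F(\cdot,Y_k),F(\cdot,Y_k)).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:beta}
The map $A$ is bounded, and $g/\tau$ converges to a transversally Einstein
form $\beta$ with kernel $\tor$.
\end{proposition}

\begin{proof}
By \eqref{eq:bblock} we have $h\asymp Q$ and $\check g\asymp\tau Q$, and the
quantity $q=\sum_k|AY_k|^2\asymp|A|^2/\tau$ is bounded.

We claim that $d$ is injective on the equivariant maps $\n\to\tor$. A
component of a closed map has the form $Q(Y,\cdot)$, with $Y\in\n$ orthogonal
to $[\g,\g]$. So $Y$ is central, and $f_Y$ is nonincreasing by \eqref{eq:fZ}.
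But $f_Y\lesssim1/\tau$ by \eqref{eq:bblock}, which forces $Y=0$. It follows
that
\[
\textstyle\sum_{k,l}|F_{kl}|^2\ge\tau^{-2}(c|A|^2-C).
\]

Sum $f_Z$ over an orthonormal basis of $\tor$. The result is $\tr h^{-1}+q$.
Apply \eqref{eq:fZ} with a $g$-orthonormal basis made of vectors of $\tor$ and
the vectors $Y_k-AY_k$. Since $Q([\tor,\g],\tor)=0$, only the terms
$Q([Y_k,Y_l],Z)^2=O(\tau^{-2})$ remain. Together with \eqref{eq:KKflow} this
gives, with new constants,
\[
q'\le C\tau^{-2}-cq/\tau,\qquad\text{that is,}\qquad
(q\tau^{-c})'\le C\tau^{-2-c}.
\]
Integrating from $-\infty$ we get $q\lesssim1/\tau$. So $A$ and $F$ are
bounded with respect to $Q$.

Put $s=\log\tau$, $\eta=1/\tau$ and $\gamma=\check g/\tau$. With frames and
$d^*$ taken with respect to $\gamma$, the system \eqref{eq:KKflow} becomes
\begin{equation}\label{eq:asystem}
\begin{gathered}
\frac{d\eta}{ds}=-\eta,\qquad
\frac{dh^{-1}}{ds}=-\frac\eta2\sum_{k,l}F_{kl}\otimes F_{kl},\qquad
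\frac{dA}{ds}=d^*F,\\
\frac{d\gamma}{ds}=2\Ric(\gamma)-\gamma
-\eta\sum_kh(F(\cdot,Y_k),F(\cdot,Y_k)).
\end{gathered}
\end{equation}
The last term is $O(e^{-s})$. By Lemma \ref{lem:loj}, $\gamma\to\beta$ with
$\Ric(\beta)=\frac12\beta$. As $h$ and $A$ are bounded, \eqref{eq:KK} shows
that $g/\tau\to\beta$, where $\beta$ is extended by zero on $\tor$.
\end{proof}

\subsection{Gromov-Hausdorff convergence}

\begin{proof}[End of the proof of Theorem \ref{thm:backward}]
Now $K$ may be disconnected. It normalizes the torus $\overline{\exp\tor}$, so
$H=K\cdot\overline{\exp\tor}$ is a closed subgroup. It is proper, because $M$
is not a torus. The quotient of $g/\tau$ by the Lie algebra of $H$ is also the
quotient of $\gamma$. It is $\Ad(H)$-invariant and converges to the quotient
of $\beta$, which is positive definite.

Given $\delta>0$, the image under $\exp$ of some bounded subset of $\tor$ is
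$\delta$-dense in $H/K$ with respect to $Q$. By \eqref{eq:bblock}, the
$g/\tau$-diameter of $H/K$ is then $O(\delta)+o(1)$. So it tends to zero, and
Lemma \ref{lem:GH} applies. Since $W(g)/\tau\to W(\beta)>0$, this proves (b).

For the converse we use a stable manifold, as \cite{PS} does for closed tori.
Given a transversally Einstein form $\beta$, consider \eqref{eq:asystem} on
the data invariant under $K$ and $\tor$. Choose an equivariant $A$ that
minimizes the norm of $F_0+dA$ with respect to $\beta$ and $Q|_\tor$.
Invariant vector fields are divergence free, so $d^*F=0$. Hence
$(\eta,h,A,\gamma)=(0,Q|_\tor,A,\beta)$ is a zero of \eqref{eq:asystem}. By
Lemma \ref{lem:stable}, it is the limit of an orbit with $\eta>0$. This orbit
is an ancient solution with $g/|t|\to\beta$.
\end{proof}

\begin{example}\label{ex}
Let $M=G=SU(2)\times SU(2)$. In each factor take a basis with
$[X_1,X_2]=X_3$ and cyclic permutations. Consider the metrics with $g/\tau$
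equal to $b_i$ times the standard form on the $(X_1,X_2)$-plane of the $i$-th
factor, and to a $2\times2$ matrix $k$ on the span of the two vectors $X_3$.
With $s=\log\tau$ and $J=\mathrm{diag}(b_1^{-2},b_2^{-2})$, the Ricci flow
reads
\[
\frac{db_i}{ds}=2-b_i-\frac{k_{ii}}{b_i},\qquad\frac{dk}{ds}=kJk-k.
\]
This system has the zero
\[
b_1=\tfrac32,\qquad b_2=\tfrac65,\qquad k=pp^{\mathsf T},\qquad
p=\big(\sqrt{3/4},\sqrt{24/25}\big)^{\mathsf T}.
\]
We have $\frac d{ds}\det k=(\tr(Jk)-2)\det k$, and $\tr(Jk)=1$ at the zero. By
Lemma \ref{lem:stable}, the zero is the limit of an ancient solution. The
kernel of $pp^{\mathsf T}$ has irrational slope, so $H=T^2$. Therefore
$(M,g/|t|)$ converges, along every sequence of times tending to $-\infty$, to
the product of two round $2$-spheres of curvatures $2/3$ and $5/6$. This
product is not Einstein.
\end{example}

\section{Flag manifolds}\label{sec:flags}

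\begin{proof}[Proof of Corollary \ref{cor:flags}]
The group $K$ is the centralizer of a torus, so it is connected and has
maximal rank. If $H\supsetneq K$ is closed and connected, then $H/K$ is a flag
manifold of $H$. It therefore has an invariant K\"ahler-Einstein metric with
positive Einstein constant \cite[Chapter 8]{Be}. By Theorem
\ref{thm:forward}, every pair $(H,g_B)$ occurs, and the list of forward limits
follows. No nonzero vector of $\m$ commutes with $\kk$, so $\tor=0$ in Theorem
\ref{thm:backward}.
\end{proof}

We conclude with a bound on the basins of attraction. The \emph{coindex} of an
invariant Einstein metric is the number of positive eigenvalues of the Hessian
of $S$ on the invariant metrics of the same volume.

\begin{proposition}
On a flag manifold, the initial metrics for which $g_E$ has coindex at least
$q$ form a set of Hausdorff codimension at least $q$. In particular, $g_E$ has
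coindex zero for almost every initial metric.
\end{proposition}

\begin{proof}
There are finitely many subgroups $H$, so fix one. Let $N$ be the dimension of
the space of invariant metrics. The system \eqref{eq:fsystem} has dimension
$N+1$. At $(0,g_E,0,g_B)$ it has at least $q+1$ positive eigenvalues. They come
from the gradient field $a-2\Ric(a)$, and one of them belongs to the scaling
direction. Hence the forward orbits that stay in a small neighborhood of this
zero lie in a center-stable disc of dimension at most $N-q$. Countably many
such neighborhoods cover all the zeros in question. The images of the
corresponding discs under \eqref{eq:fmetric} form a set of dimension at most
$N-q$. Each solution in question lies in this set for all $t$ close to $T_+$.
Its initial metric therefore lies in an image of this set under the Ricci flow
for a rational time.
\end{proof}

\begin{thebibliography}{99}

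\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bo} C. B\"ohm, \emph{On the long time behavior of homogeneous Ricci
flows}, Comment. Math. Helv. 90 (2015), 543--571.

\bibitem{BLS} C. B\"ohm, R. Lafuente and M. Simon, \emph{Optimal curvature
estimates for homogeneous Ricci flows}, Int. Math. Res. Not. (2019);
arXiv:1604.02625.

\bibitem{Br} G. E. Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{Bu} M. Buzano, \emph{Ricci flow on homogeneous spaces with two
isotropy summands}, arXiv:1209.3048.

\bibitem{CS} X. Cao and L. Saloff-Coste, \emph{Backward Ricci flow on locally
homogeneous 3-manifolds}, Comm. Anal. Geom. 17 (2009), 305--325.

\bibitem{GMPSS} L. Grama, R. M. Martins, M. Patr\~ao, L. Seco and L. D.
Speran\c{c}a, \emph{The projected homogeneous Ricci flow and
three-isotropy-summands flag manifolds}, arXiv:2004.01511.

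\bibitem{Ha} R. S. Hamilton, \emph{The formation of singularities in the Ricci
flow}, Surveys in Differential Geometry II (1995), 7--136.

\bibitem{HT} S.-Z. Huang and P. Tak\'a\v{c}, \emph{Convergence in
gradient-like systems which are asymptotically autonomous and analytic},
Nonlinear Anal. 46 (2001), 675--698.

\bibitem{KP} A. M. Krishnan and F. Pediconi, \emph{On the long time behavior
of ancient homogeneous Ricci flows}, arXiv:2602.15661.

\bibitem{KPS} A. M. Krishnan, F. Pediconi and S. Sbiti, \emph{Toral symmetries
of collapsed ancient solutions to the homogeneous Ricci flow},
arXiv:2312.01469.

\bibitem{Lo} J. Lott, \emph{On the long-time behavior of type-III Ricci flow
solutions}, Math. Ann. 339 (2007), 627--666.

\bibitem{LW} P. Lu and Y. K. Wang, \emph{Ancient Ricci flow solutions on
bundles}, arXiv:1606.01112.

\bibitem{PS} F. Pediconi and S. Sbiti, \emph{Collapsed ancient solutions of
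the Ricci flow on compact homogeneous spaces}, arXiv:2110.05818.

\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\bibitem{GRF} \emph{Homogeneous generalized Ricci flow via the relative
Dorfman bracket flow}, preprint, arXiv:2612.27659.

\end{thebibliography}

\end{document}
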